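\documentclass[oneside,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Bl}{\mathrm{Bl}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
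\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Birational transformations by Gaussian elimination]{Birational transformations on compact Hermitian symmetric spaces by Gaussian elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ding proved that the Landsberg--Manivel map from a projective space to an irreducible compact Hermitian symmetric space of rank $r$ factors into $r-1$ smooth blow-ups followed by $r-1$ smooth blow-downs, with the order of the boundary divisors reversed. We give a short proof which does not use the classification. A single induction, modelled on Gaussian elimination, treats the centers on both sides. The two blown-up spaces are then the closure of the same graph, and their divisors are matched by pulling back one hyperplane.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An irreducible compact Hermitian symmetric space $X$ of dimension $n$ contains its tangent space $T_o(X)\cong\CC^n$ as an open cell, through the Harish-Chandra embedding. The complement of the cell is a divisor $D$. Thus $X$ and $\PP^n=T_o(X)\sqcup\PP T_o(X)$ compactify the same vector space. Ding \cite{Ding} showed how to pass from one to the other by explicit blow-ups and blow-downs. The purpose of this article is to give a simpler proof of that theorem.

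We regard $X$ as a subvariety of $\PP^N=\PP(\Gamma(X,\cO(1))^*)$, where $\cO(1)$ is the ample generator of the Picard group. The minimal rational curves of $X$ are then the lines lying on $X$.

\begin{definition}
The \emph{variety of minimal rational tangents} (VMRT) $\cC_o^1(X)\subset\PP T_o(X)$ consists of the directions of the lines on $X$ through $o$. We write $\cC_o^k(X)$ for the closure of the union of the linear spaces spanned by $k$ points of $\cC^1_o(X)$.
\end{definition}

It is classical that the VMRT is the closed orbit of the isotropy group, so all the $\cC_o^k(X)$ are irreducible. Let $r$ be the rank of $X$, and let $\mathbf F_k$ be a basis of the forms of degree $k$ vanishing on $\cC_o^{k-1}(X)$. Landsberg and Manivel \cite[Section 2.1]{LM} considered the rational map
\[
\varphi:\PP^n\dashrightarrow\PP^N,\qquad
[x_0,v]\longmapsto[x_0^r,\ x_0^{r-1}v,\ x_0^{r-2}\mathbf F_2(v),\ \dots,\ \mathbf F_r(v)],
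\]
and proved that, for suitable bases, it is birational onto $X$. We will recover this fact in Lemma \ref{LMmap}. Ding's theorem is the following.

\begin{mainthm}[\cite{Ding}]
Let $X$ be an irreducible compact Hermitian symmetric space of dimension $n$ and rank $r\geq2$. There are subvarieties $\cM_1\subset\dots\subset\cM_{r-1}\subset D$ with the following properties. For $1\leq k\leq r-1$, let $\Bl_kX$ be the blow-up of $\Bl_{k-1}X$ along the successive strict transform of $\cM_k$, and let $\Bl_k\PP^n$ be the blow-up of $\Bl_{k-1}\PP^n$ along that of $\cC_o^k(X)$, starting from $\Bl_0X=X$ and $\Bl_0\PP^n=\PP^n$.
\begin{enumerate}
\item The centers of all these blow-ups are smooth.
\item The map $\varphi$ lifts to an isomorphism $\tilde\varphi$:
\[
\begin{tikzcd}
\Bl_{r-1}\PP^n\arrow{d}{\tilde\varphi}[swap]{\cong}\arrow{r}&\cdots\arrow{r}&\Bl_1\PP^n\arrow{r}&\PP^n\arrow[dashed]{d}{\varphi}\\
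\Bl_{r-1}X\arrow{r}&\cdots\arrow{r}&\Bl_1X\arrow{r}&X.
\end{tikzcd}
\]
\item For $k<r$, let $E_k^X\subset\Bl_{r-1}X$ and $E_k^{\PP^n}\subset\Bl_{r-1}\PP^n$ be the strict transforms of the $k$-th exceptional divisors. Let $E_r^X$ and $E_r^{\PP^n}$ be the strict transforms of $D$ and of the hyperplane $\PP T_o(X)$. Then
\[
\tilde\varphi\big(E^{\PP^n}_{r-k+1}\big)=E^X_k\qquad(1\leq k\leq r).
\]
\end{enumerate}
\end{mainthm}

We define the $\cM_k$ as linear sections of $X$. Proposition \ref{chains} shows that they are the loci of chains of minimal rational curves used in \cite{Ding}.

The case $r=2$ goes back to Zak \cite[Chapter III]{Zak}; see also Fu and Hwang \cite{FH}. For Grassmannians the centers $\cM_k$ appear in the work of Fang \cite{Fang}, and related blow-ups were studied by Kausz \cite{Kausz} and Huruguen \cite{Hur}. Ding's proof describes the strata as homogeneous bundles, determines their singular loci and normal cones, and follows each exceptional divisor into $\PP^n$. Several of its steps are checked case by case. Later, Fang and Wu \cite{FW} resolved $\varphi$ for Grassmannians, and Fang, Massarenti and Wu \cite{FMW} did so for Lagrangian and orthogonal Grassmannians. These two papers are the closest to ours. They also use graph closures and Gaussian elimination, by way of an explicit atlas of matrix coordinates for each family. Both tools come from the theory of complete collineations and quadrics \cite{Tyrrell,Vain}. The following example recalls the mechanism.

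\begin{example}\label{matrices}
For a Grassmannian, $T_o(X)$ is a space of matrices and $\mathbf F_k$ is the list of $k\times k$ minors. Row and column operations give
\[
\begin{pmatrix}1&p\\ q&m\end{pmatrix}\sim\begin{pmatrix}1&0\\0&y\end{pmatrix},\qquad y=m-qp.
\]
So the $k\times k$ minors of the first matrix generate the same ideal as the $(k-1)\times(k-1)$ minors of $y$. This reduces the study of the blow-ups of the rank loci to smaller matrices.
\end{example}

Our main idea is to replace the minors by the single expression $v^kw$, where $w$ is a vector representing $o\in\PP^N$ and $v$ acts as an operator. The reduction in Example \ref{matrices} then comes from the two identities \eqref{key}, which hold for every $X$. They remain true when $v$ has a scalar part $x_0$, and this takes care of $\PP^n$. The space $X$ is covered by translates of one chart, in which the ideals defining the $\cM_k$ are again generated by $v^kw$. Hence one induction serves for both sides. Apart from textbook facts on algebraic groups, their representations and blow-ups, we use only the existence of strongly orthogonal roots (Theorem \ref{HC}).

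Section \ref{prelim} contains the elimination lemma. In Section \ref{centers} we construct the centers and prove that they are smooth. Section \ref{proof} compares the two blown-up spaces.

\subsection*{Notations}
We work over $\CC$, and $\PP(A)$ is the space of lines in $A$. The ideal generated by a vector-valued function means the ideal generated by its coordinates. Zero sets and their strict transforms carry the reduced structure.

\section{Preliminaries in Hermitian symmetric spaces}\label{prelim}

\subsection{The minimal embedding}
We refer to \cite{Wolf} for background. Write $X=G/P$ with $G$ simple and simply connected. Fix a Borel subgroup $B$ and a maximal torus in it, with Lie algebra $\mathfrak h$. There is an element $\zeta\in\mathfrak h$, taking the value $1$ on one simple root $\gamma$ and $0$ on the others, such that
\[
\mathfrak g=V^-\oplus\mathfrak l\oplus V,\qquad \mathrm{Lie}(P)=V^-\oplus\mathfrak l,
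\]
where the three summands are the eigenspaces of $\ad\zeta$ for $-1,0,1$. In particular $V$ is abelian. Let $L$ be the connected subgroup with Lie algebra $\mathfrak l$, and put $P^+=L\exp(V)\supset B$.

The module $W=\Gamma(X,\cO(1))^*$ is irreducible with lowest weight $-\omega$, where $\omega$ is the fundamental weight of $\gamma$. We have $o=[w]$ for a lowest weight vector $w$, which is killed by $V^-$ and by the root vectors of $\mathfrak l$. The map $v\mapsto vw$ is injective on $V$ and identifies $V$ with $T_o(X)$. By the Poincar\'e--Birkhoff--Witt theorem $W=(\Sym V)w$, so
\[
W=\bigoplus_{k\geq0}W_k,\qquad W_k=\operatorname{span}\{v^kw:v\in V\},
\]
and $W_k$ is the eigenspace of $\zeta$ for $k-\omega(\zeta)$. Let $z_k:W\to W_k$ be the projection. We regard $z_0$ as a linear form.

The Harish-Chandra embedding is $v\mapsto\exp(v)o=[\sum_kv^kw/k!]$. Its image is a graph over $W_1$ in the affine space $\{z_0\neq0\}$, hence is closed there. It is also dense in $X$. Therefore
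\begin{equation}\label{cell}
X\cap\{z_0\neq0\}=\exp(V)o,\qquad D=X\cap\{z_0=0\}.
\end{equation}

\subsection{Strongly orthogonal roots and blocks}
Two distinct roots of $V$ are \emph{strongly orthogonal} if neither their sum nor their difference is a root. Such roots are orthogonal.

\begin{theorem}[Harish-Chandra, Moore; see \cite{Moore,Wolf}]\label{HC}
There is a maximal set $\{\alpha_1,\dots,\alpha_r\}$ of pairwise strongly orthogonal roots of $V$ which consists of $r=\operatorname{rank}X$ long roots.
\end{theorem}

Let $(e_i,h_i,f_i)$ be an $\mathfrak{sl}_2$-triple for $\alpha_i$, with $e_i\in V$, $f_i\in V^-$ and $h_i=[e_i,f_i]$ the coroot.

\begin{lemma}\label{sl2}
\begin{enumerate}
\item The eigenvalues of $\ad h_i$ on $V$ lie in $\{0,1,2\}$. The $2$-eigenspace is $\CC e_i$, and the $0$-eigenspace commutes with $f_i$.
\item For every root $\beta$ of $V$ there is an $i$ with $\beta(h_i)>0$.
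\item We have $h_iw=-w$, $e_i^2w=0$ and $f_ie_iw=w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta\neq\alpha_i$ be a root of $V$. Then $\beta(h_i)\geq0$ because $\beta+\alpha_i$ is not a root, and $\beta(h_i)\leq1$ because $\alpha_i$ is long. If $\beta(h_i)=0$, then $\beta\pm\alpha_i$ are longer than $\alpha_i$, so they are not roots. This proves (1), and (2) follows by maximality.

The number $\omega(h_i)=(\gamma,\gamma)/(\alpha_i,\alpha_i)$ is an integer in $(0,1]$, so $h_iw=-w$. Since $f_iw=0$, the vector $w$ generates the two-dimensional representation of the triple. This proves (3).
\end{proof}

Put $H=h_1+\dots+h_r$, and let $T$ be the $2$-eigenspace of $\ad H$ on $V$. For $\Lambda\subset\{1,\dots,r\}$ put
\[
V_\Lambda=\{v\in V:[h_j,v]=0\text{ for all }j\notin\Lambda\},\qquad T_\Lambda=T\cap V_\Lambda .
\]
In the language of \cite{Ding}, these are the tangent spaces of the characteristic symmetric subspaces and of the balanced subspaces. We identify $\CC\oplus V$ with a space of commuting operators on $W$, with $\CC$ acting by scalars.

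\begin{definition}
A \emph{block} with index set $\Lambda$ is one of the spaces $V_\Lambda$, $T_\Lambda$, $\CC\oplus V_\Lambda$. For a block $A$ and $k\geq0$, let $I_k(A)\subset\CC[A]$ be the ideal generated by $v\mapsto v^kw$, and let $\cI_k(A)$ be the corresponding ideal sheaf on $\PP(A)$.
\end{definition}

These ideals decrease with $k$. The ideal $I_0(A)$ is the unit ideal, and $I_1(A)$ is the ideal of the origin.

Given a block $A$, let $\mathfrak s\subset\mathfrak g$ be the centralizer of the $h_j$ with $j\notin\Lambda$, together with $H-2\zeta$ in the case $A=T_\Lambda$. Then $\mathfrak s\cap V=A\cap V$, and $\mathfrak s$ contains $\mathfrak h$ and the triples $(e_i,h_i,f_i)$ with $i\in\Lambda$. Let $L_A\subset L$ be the connected subgroup with Lie algebra $\mathfrak s\cap\mathfrak l$. It acts on $A$ by conjugation. It preserves each $I_k(A)$, because it preserves the line $\CC w$.

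\subsection{Gaussian elimination}
Let $\xi_i(v)$ be the coefficient of $e_i$ when $v\in\CC\oplus V$ is written as a scalar plus a sum of root vectors. In Jordan theory, the decomposition and the maps $\exp(u)$ in the next lemma are known as the Peirce decomposition and the Frobenius transformations; see \cite{FK}.

\begin{lemma}\label{gauss}
Let $A$ be a block with index set $\Lambda$.
\begin{enumerate}
\item If $v\in A$ is not a scalar, then $\xi_i(gvg^{-1})\neq0$ for some $i\in\Lambda$ and $g\in L_A$.
\item Fix $i\in\Lambda$. Let $A'$ be the block of the same kind with index set $\Lambda\setminus\{i\}$, and let $\mathfrak u$ be the $(-1)$-eigenspace of $\ad h_i$ on $\mathfrak s\cap\mathfrak l$. Then the map
\[
\mathfrak u\times A'\longrightarrow\{v\in A:\xi_i(v)=1\},\qquad(u,y)\longmapsto\exp(u)(e_i+y)\exp(-u),
\]
is an isomorphism of varieties.
\item For $k\geq1$, the pull-back of $I_k(A)$ by this map is generated by $I_{k-1}(A')$.
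\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $L_A$ fixes the scalars, so we may assume $v\in V$. The vectors of $A\cap V$ for which all the $\xi_i(gvg^{-1})$ vanish form an $L_A$-submodule. If it is nonzero, it contains a root space $\mathfrak g_\beta$. Choose $i$ with $\beta(h_i)>0$; necessarily $i\in\Lambda$. Either $\beta=\alpha_i$, or $\alpha_i-\beta$ is a root of $\mathfrak s\cap\mathfrak l$. In both cases the submodule contains $e_i$, which contradicts $\xi_i(e_i)=1$.

(2) We drop the index $i$. By Lemma \ref{sl2}, the eigenspace decomposition of $\ad h$ is $A=\CC e\oplus A^1\oplus A'$, with eigenvalues $2,1,0$. For $u\in\mathfrak u$ the operator $\ad u$ lowers the eigenvalue by one, so it kills $A'$. Hence the three components of the map are
\[
e,\qquad [u,e],\qquad y+\tfrac12[u,[u,e]].
\]
By $\mathfrak{sl}_2$-theory, $\ad e$ is a bijection from the $(-1)$-eigenspace of $\ad h$ on $\mathfrak s$ onto the $1$-eigenspace. It raises the eigenvalue of $\ad\zeta$ by one, so it restricts to a bijection $\mathfrak u\to A^1$. The claim follows.

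(3) Since $\exp(u)$ fixes $w$, the function $v^kw$ pulls back to $\exp(u)(e+y)^kw$. The matrices $\exp(\pm u)$ are polynomial in $u$, so this generates the same ideal as $(e+y)^kw$. Now $y$ commutes with $e$ and $f$, while $e^2w=0$, $fw=0$ and $few=w$. Therefore
\begin{equation}\label{key}
(e+y)^kw=(y+ke)\,y^{k-1}w,\qquad f\,(e+y)^kw=k\,y^{k-1}w.
\end{equation}
Thus $(e+y)^kw$ and $y^{k-1}w$ generate the same ideal.
\end{proof}

Define the \emph{rank} of $v\in V$ to be the largest $s$ with $v^sw\neq0$. By \eqref{key}, $e_1+\dots+e_s$ has rank $s$.

\begin{corollary}\label{rank}
Let $A$ be $V_\Lambda$ or $T_\Lambda$. Every $v\in A$ has rank at most $|\Lambda|$. It has rank at most $k$ if and only if it is a sum of at most $k$ rank one vectors of $A$. In particular $W_k=0$ for $k>r$.
\end{corollary}

\begin{proof}
If $x_1,\dots,x_k$ have rank one, then $(x_1+\dots+x_k)^{k+1}w=0$, since every monomial of the expansion contains a square. It remains to show that a vector $v\in A$ of rank $s$ is a sum of $s$ rank one vectors of $A$, and that $s\leq|\Lambda|$. This is clear for $v=0$. Otherwise, by Lemma \ref{gauss}, we may conjugate by $L_A$ and rescale so that $v=e_i+y$ with $y\in A'$. By \eqref{key}, $y$ has rank $s-1$. We conclude by induction on $|\Lambda|$.
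\end{proof}

\section{Constructions of the centers}\label{centers}

\subsection{The secant varieties}
From now on $\PP^n=\PP(\CC\oplus V)$, with coordinates $[x_0,v]$, and $\cI_k=\cI_k(\CC\oplus V)$. Splitting $(x_0+v)^kw$ into its components in the $W_j$, we see that
\begin{equation}\label{gens}
\cI_k\text{ is generated by }x_0^{k-j}v^jw,\quad 0\leq j\leq k.
\end{equation}

\begin{lemma}\label{secant}
For $1\leq k\leq r$ we have $\cC_o^k(X)=\{[v]\in\PP(V):v^{k+1}w=0\}$, and this is the zero set of $\cI_{k+1}$ in $\PP^n$. In particular $\cC_o^r(X)=\PP(V)$.
\end{lemma}

\begin{proof}
The line through $o$ with direction $v$ is the closure of $\{[w+tvw]:t\in\CC\}$. By \eqref{cell}, it lies on $X$ if and only if $w+tvw=\exp(tv)w$ for all $t$, that is, $v^2w=0$. So the VMRT consists of the classes of the rank one vectors. The rest follows from Corollary \ref{rank} and \eqref{gens}.
\end{proof}

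\subsection{Stratification of the compactifying divisor}
For $1\leq k\leq r$, let $\cJ_k$ be the ideal sheaf on $X$ generated by $z_0,\dots,z_{r-k}$. Its zero set is
\[
\cM_k=X\cap\PP(W_{r-k+1}\oplus\dots\oplus W_r).
\]
These ideals are $P^+$-invariant, and $\cM_r=D$ by \eqref{cell}.

Let $c\in G$ represent the product of the reflections in $\alpha_1,\dots,\alpha_r$. As these roots are orthogonal and $\alpha_i(\zeta)=1$, we have
\begin{equation}\label{cayley}
\Ad(c^{-1})\zeta=\zeta-H.
\end{equation}
So $\ad(\zeta-H)$ has eigenvalues in $\{-1,0,1\}$, and those of $\ad H$ on $V$ lie in $\{0,1,2\}$. The value $0$ is excluded by Lemma \ref{sl2}. Thus $V=T\oplus R$, where $R$ is the $1$-eigenspace. Consider the open embedding
\[
\theta:T\times R\longrightarrow X,\qquad\theta(a,b)=c\exp(a+b)o.
\]

\begin{proposition}\label{chart}
The pull-back of $\cJ_k$ by $\theta$ is generated by $I_k(T)$. The $P^+$-translates of the image of $\theta$ cover $X$.
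\end{proposition}

\begin{proof}
Let $a\in T$ and $b\in R$. By \eqref{cayley}, $b'=\Ad(c)b$ commutes with $\zeta$, so $b'\in\mathfrak l$. On $a^jw$ the operators $\zeta$ and $H$ act by $j-\omega(\zeta)$ and $2j-r$. So \eqref{cayley} also gives $ca^jw\in W_{r-j}$. Now
\[
\theta(a,b)=\Big[\exp(b')\sum_{j=0}^r\frac{ca^jw}{j!}\Big],
\]
and the matrices $\exp(\pm b')$ are polynomial in $b$ and preserve each $W_j$. Hence the pull-back of $\cJ_k$ is generated by the $a^jw$ with $j\geq k$, that is, by $I_k(T)$.

Put $N_r=Lco\subset\PP(W_r)$. The point $co$ is fixed by the Borel subgroup $L\cap cB^-c^{-1}$ of $L$, where $B^-\subset P$ is opposite to $B$. So $N_r$ is closed. It is a $P^+$-orbit, because $V$ kills $W_r$. By Borel's fixed point theorem, every nonempty closed $P^+$-stable subset of $X$ contains the unique $B$-fixed point of $X$. Such a subset therefore meets $N_r$, and so it contains $co=\theta(0,0)$. It follows that the complement of the union of the translates is empty.
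\end{proof}

The next proposition identifies the $\cM_k$ with the loci of \cite{Ding}.

\begin{proposition}\label{chains}
The set $\cM_1$ consists of the points $\lim_{t\to\infty}\exp(tv)o$ with $v$ of rank $r$. For $k\geq2$, the set $\cM_k$ is the union of the lines on $X$ which meet $\cM_{k-1}$. Every $\cM_k$ is irreducible.
\end{proposition}

\begin{proof}
By Proposition \ref{chart}, $\cM_k$ is the union of the $P^+$-orbits of the points $\theta(a,b)$ with $a$ of rank at most $k-1$. Since $\theta(0,b)=\exp(b')co$, we get $\cM_1=N_r$. The limits in the statement are the points $[v^rw]$. They form a nonempty $L$-stable subset of this $L$-orbit, so they exhaust it.

Let $k\geq2$. A line on $X$ through $[p]\in\cM_{k-1}$ lies in the embedded tangent space $\PP(\CC p+\mathfrak gp)$. As $\mathfrak g$ lowers the degree in $W$ by at most one, the line lies in $\cM_k$. Conversely, let $a\in T$ have rank at most $k-1$. By Corollary \ref{rank} we can write $a=a'+t_0x$ with $a',x\in T$ and $t_0\in\CC$, where $x$ has rank one and $a'$ has rank at most $k-2$. Then
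\[
t\longmapsto\theta(a'+tx,b)=[c\exp(a'+b)(w+txw)]
\]
is a line through $\theta(a,b)$ which meets $\cM_{k-1}$.

Thus $\cM_k$ is the image of the product of $\{g\in G:go\in\cM_{k-1}\}$ with the cone of lines through $o$. Since $P$ is connected and the VMRT is irreducible, $\cM_k$ is irreducible by induction.
\end{proof}

\subsection{Smoothing the stratifications}
Let $S$ be a smooth variety, and let $\mathfrak a_1\supset\dots\supset\mathfrak a_m$ be nonzero ideal sheaves with zero sets $Z_1\subset\dots\subset Z_m$. Put $S_0=S$ and $Z_0=\emptyset$. Let $\tilde Z_k\subset S_{k-1}$ be the successive strict transform of $Z_k$, which is the closure of $Z_k\setminus Z_{k-1}$. Let $S_k$ be the blow-up of $S_{k-1}$ along $\tilde Z_k$. We write $E_k$ for the inverse image of $\tilde Z_k$ in $S_k$, and also for its pull-back to the later blow-ups.

\begin{definition}
The sequence $(\mathfrak a_1,\dots,\mathfrak a_m)$ is \emph{good} if, for every $k$, the center $\tilde Z_k$ is smooth (possibly empty) and
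\begin{equation}\label{good}
\mathfrak a_k\cO_{S_{k-1}}=I_{\tilde Z_k}\cdot\cO\Big(-\sum_{i<k}(k+1-i)E_i\Big).
\end{equation}
\end{definition}

This property is local on $S$, and it is preserved by taking the product with an affine space. For a good sequence all the $S_k$ are smooth, and
\begin{equation}\label{total}
\mathfrak a_k\cO_{S_m}=\cO\Big(-\sum_{i\leq k}(k+1-i)E_i\Big).
\end{equation}
No component of $\tilde Z_k$ lies over $Z_{k-1}$, so none is contained in an earlier $E_i$. Hence the pull-back of each $E_i$ equals its strict transform, and $E_1,\dots,E_m$ are reduced divisors on $S_m$, no two of which share a component.

\begin{proposition}\label{induction}
Let $A$ be a block and let $m\geq1$ satisfy $I_m(A)\neq0$. Then
\begin{enumerate}
\item the sequence $(\cI_2(A),\dots,\cI_m(A))$ on $\PP(A)$ is good;
\item the sequence $(I_1(A),\dots,I_m(A))$ on $A$ is good.
\end{enumerate}
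\end{proposition}

\begin{proof}
We use induction on $m$, for all blocks at once. For $m=1$ the first sequence is empty and the second consists of the ideal of the origin. Let $m\geq2$.

(1) By Lemma \ref{gauss}(1), $\PP(A)$ is covered by the $L_A$-translates of the charts $\{\xi_i\neq0\}$, together with $\{x_0\neq0\}$ if $A$ contains the scalars. On the last chart all the ideals are trivial. By Lemma \ref{gauss}(2) and (3), the chart $\{\xi_i\neq0\}$ is $\mathfrak u\times A'$, and our sequence there is the pull-back of $(I_1(A'),\dots,I_{m-1}(A'))$. In particular $I_{m-1}(A')\neq0$, and the latter sequence is good by induction.

(2) The first center is the origin. Its blow-up $S_1$ is a line bundle $\rho:S_1\to\PP(A)$ with zero section $E_1$. For $k\geq2$, the strict transform of the cone $Z_k$ in $S_1$ is $\rho^{-1}(\PP(Z_k))$. So the remaining blow-ups are the pull-backs by $\rho$ of those in (1), with the index raised by one, and their centers are smooth. Since $I_k(A)$ is generated by forms of degree $k$, we have $I_k(A)\cO_{S_1}=\cO(-kE_1)\cdot\rho^*\cI_k(A)$. Now $\cI_k(A)$ is the $(k-1)$-th term of the sequence in (1). Therefore
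\[
I_k(A)\cO_{S_{k-1}}=\cO(-kE_1)\cdot I_{\tilde Z_k}\cdot\cO\Big(-\sum_{i=1}^{k-2}(k-i)E_{i+1}\Big),
\]
which is \eqref{good}.
\end{proof}

\begin{corollary}\label{both}
The sequences $(\cI_2,\dots,\cI_{r+1})$ on $\PP^n$ and $(\cJ_1,\dots,\cJ_r)$ on $X$ are good.
\end{corollary}

\begin{proof}
The last terms are nonzero, since $x_0^{r+1}$ and $z_0$ are among their generators. For $\PP^n$, apply Proposition \ref{induction}(1) to $\CC\oplus V$. For $X$, apply Proposition \ref{chart} and then Proposition \ref{induction}(2) to $T$.
\end{proof}

\section{Proof of the Main Theorem}\label{proof}

\subsection{Some lemmas}
We first check that $\varphi$ extends the Harish-Chandra embedding. This is the result of Landsberg and Manivel; we include a proof for completeness.

\begin{lemma}\label{LMmap}
For $2\leq k\leq r$, the coordinates of $v^kw\in W_k$ are a basis of the forms of degree $k$ vanishing on $\cC_o^{k-1}(X)$. Hence, for suitable bases,
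\[
\varphi([x_0,v])=\Big[\sum_{k=0}^r\frac{x_0^{r-k}\,v^kw}{k!}\Big].
\]
\end{lemma}

\begin{proof}
The coordinates vanish on $\cC_o^{k-1}(X)$ by Lemma \ref{secant}. They are linearly independent because the $v^kw$ span $W_k$.

Let $e_\gamma$ be a root vector for $\gamma$. By the standard presentation of an irreducible module \cite[Theorem 21.4]{Hum}, $W$ is the quotient of $U(\mathfrak g)\otimes_{U(\mathrm{Lie}(P))}\CC w\cong\Sym V$ by the submodule generated by the lowest weight vector $e_\gamma^2\otimes w$. Since $V^-$ kills this vector, the submodule is the ideal of $\Sym V$ generated by the $L$-conjugates of $e_\gamma^2$. So the kernel of $\Sym V\to W$ is generated by squares of rank one vectors.

Write a form of degree $k$ vanishing on $\cC_o^{k-1}(X)$ as $v\mapsto\ell(v^k)$, with $\ell$ linear on $\Sym^kV$. For rank one vectors $x_1,\dots,x_{k-1}$, the polynomial $\ell((t_1x_1+\dots+t_{k-1}x_{k-1})^k)$ is zero. Hence $\ell(x_1^2x_2\cdots x_{k-1})=0$. Rank one vectors span $V$, so $\ell$ vanishes on the kernel of $\Sym^kV\to W_k$ and factors through $W_k$.
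\end{proof}

\begin{lemma}\label{graph}
Let $(\mathfrak a_1,\dots,\mathfrak a_m)$ be a good sequence on $S$. Suppose that each $\mathfrak a_k$ is the base ideal of a linear system, defining a rational map $\psi_k$. Then $S_m$ is the closure of the graph of $(\psi_1,\dots,\psi_m)$.
\end{lemma}

\begin{proof}
Multiplying an ideal by an invertible ideal does not change its blow-up. So by \eqref{good}, $S_k$ is the blow-up of $S_{k-1}$ along the base ideal $\mathfrak a_k\cO_{S_{k-1}}$. This is the closure of the graph of $\psi_k$ on $S_{k-1}$. The lemma follows by induction on $k$.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}
(1) The two sequences in Corollary \ref{both} have zero sets
\[
\cC_o^1(X)\subset\dots\subset\cC_o^r(X)=\PP(V)\qquad\text{and}\qquad\cM_1\subset\dots\subset\cM_r=D.
\]
Their first $r-1$ blow-ups are those of the theorem, so the centers are smooth. In both cases the $r$-th center is a divisor. Thus the $r$-th blow-up is the identity, and the divisors $E_1,\dots,E_r$ of the two sequences are the $E_k^{\PP^n}$ and the $E_k^X$ of the theorem.

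(2) For $1\leq k\leq r$ consider the truncated exponential
\[
\varphi_k:V\longrightarrow\PP(W_0\oplus\dots\oplus W_k),\qquad v\longmapsto\Big[\sum_{j=0}^k\frac{v^jw}{j!}\Big].
\]
Let $Y$ be the closure of the image of $(\varphi_1,\dots,\varphi_r)$. The map $\varphi_1$ is the inclusion of $V$ in $\PP^n=\PP(W_0\oplus W_1)$, and $\varphi_r$ is the inclusion of $V$ in $X\subset\PP(W)$.

As a rational map on $\PP^n$, $\varphi_k$ is given by the generators \eqref{gens} of $\cI_k$, up to nonzero constants. Lemma \ref{graph} for $(\cI_2,\dots,\cI_r)$ gives $\Bl_{r-1}\PP^n\cong Y$. As a rational map on $X$, $\varphi_k$ is given for $k<r$ by the generators $z_0,\dots,z_k$ of $\cJ_{r-k}$. Lemma \ref{graph} for $(\cJ_1,\dots,\cJ_{r-1})$ gives $\Bl_{r-1}X\cong Y$. The resulting isomorphism $\tilde\varphi$ is the identity on $V$, so it lifts $\varphi$ by Lemma \ref{LMmap}.

(3) Let $\Delta$ be the pull-back to $Y$ of the hyperplane $\{z_0=0\}\subset\PP(W)$. We compute it from both sides. On $X$ the form $z_0$ generates $\cJ_r$, so \eqref{total} gives
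\begin{equation}\label{fromX}
\Delta=\sum_{k=1}^r(r-k+1)E_k^X.
\end{equation}
On the side of $\PP^n$, \eqref{total} gives
\[
\cI_r\cO_Y=\cO\Big(-\sum_{k=1}^r(r-k)E_k^{\PP^n}\Big),\qquad
\cI_{r+1}\cO_Y=\cO\Big(-\sum_{k=1}^r(r-k+1)E_k^{\PP^n}\Big).
\]
Since $W_{r+1}=0$, we have $\cI_{r+1}=x_0\cI_r$ by \eqref{gens}. So the divisor of $x_0$ on $Y$ is $\sum_kE_k^{\PP^n}$. The map $\varphi$ has base ideal $\cI_r$, and its coordinate $z_0$ is $x_0^r$. Therefore
\begin{equation}\label{fromP}
\Delta=r\sum_{k=1}^rE_k^{\PP^n}-\sum_{k=1}^r(r-k)E_k^{\PP^n}=\sum_{k=1}^rkE_k^{\PP^n}.
\end{equation}
In each of \eqref{fromX} and \eqref{fromP}, the $r$ divisors are reduced and no two share a component. So $E_k^X$ and $E_{r-k+1}^{\PP^n}$ are both the union of the components of multiplicity $r-k+1$ in $\Delta$, and they are equal.
\end{proof}

\begin{remark}
The proof also gives the fiber dimensions of the exceptional divisors stated in \cite{Ding}. The centers are irreducible, so their codimensions can be read off in one chart. Each step of the induction in Proposition \ref{induction} removes one index from the block, and a center is blown up when it has become the origin of the remaining block. Hence the $k$-th center over $X$ has codimension $\dim T_\Lambda$ with $|\Lambda|=r-k+1$, and the $k$-th center over $\PP^n$ has codimension $1+\dim V_\Lambda$ with $|\Lambda|=r-k$.
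\end{remark}

\begin{thebibliography}{FMW26}

\bibitem[Din24]{Ding}
C.~Ding, \emph{Birational transformations on irreducible compact Hermitian symmetric spaces}, Int. Math. Res. Not. IMRN (2024), no.~11; arXiv:2212.03510.

\bibitem[Fan20]{Fang}
H.~Fang, \emph{Canonical blow-ups of Grassmann manifolds}, arXiv:2007.06200.

\bibitem[FH18]{FH}
B.~Fu and J.-M. Hwang, \emph{Special birational transformations of type $(2,1)$}, J. Algebraic Geom. \textbf{27} (2018), 55--89.

\bibitem[FK94]{FK}
J.~Faraut and A.~Kor\'anyi, \emph{Analysis on symmetric cones}, Oxford University Press, 1994.

\bibitem[FMW26]{FMW}
H.~Fang, A.~Massarenti and X.~Wu, \emph{Canonical blow-ups of Lagrangian and orthogonal Grassmannians}, arXiv:2603.00386.

\bibitem[FW24]{FW}
H.~Fang and X.~Wu, \emph{Canonical blow-ups of Grassmannians I: How canonical is a Kausz compactification?}, arXiv:2411.10763.

\bibitem[Hum72]{Hum}
J.~E. Humphreys, \emph{Introduction to Lie algebras and representation theory}, Graduate Texts in Mathematics 9, Springer, 1972.

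\bibitem[Hur15]{Hur}
M.~Huruguen, \emph{Log homogeneous compactifications of some classical groups}, Doc. Math. \textbf{20} (2015).

\bibitem[Kau00]{Kausz}
I.~Kausz, \emph{A modular compactification of the general linear group}, Doc. Math. \textbf{5} (2000), 553--594.

\bibitem[LM02]{LM}
J.~M. Landsberg and L.~Manivel, \emph{Construction and classification of complex simple Lie algebras via projective geometry}, Selecta Math. (N.S.) \textbf{8} (2002), 137--159.

\bibitem[Moo64]{Moore}
C.~C. Moore, \emph{Compactifications of symmetric spaces II: The Cartan domains}, Amer. J. Math. \textbf{86} (1964), 358--378.

\bibitem[Tyr56]{Tyrrell}
J.~A. Tyrrell, \emph{Complete quadrics and collineations in $S_n$}, Mathematika \textbf{3} (1956), 69--79.

\bibitem[Vai84]{Vain}
I.~Vainsencher, \emph{Complete collineations and blowing up determinantal ideals}, Math. Ann. \textbf{267} (1984), 417--432.

\bibitem[Wol72]{Wolf}
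J.~A. Wolf, \emph{Fine structure of Hermitian symmetric spaces}, in: Symmetric spaces, Marcel Dekker, 1972, 271--357.

\bibitem[Zak93]{Zak}
F.~L. Zak, \emph{Tangents and secants of algebraic varieties}, Translations of Mathematical Monographs 127, Amer. Math. Soc., 1993.

\end{thebibliography}

\end{document}
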